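# A Solomon–Tits theorem for finite reductive groups in non-defining characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the poset of $e$-split Levi subgroups of a reductive group over $\mathbb F_q$ is Cohen–Macaulay over $\mathbb Q$ whenever $q^e$ exceeds an absolute constant, independent of type and rank. Hence, at every large prime not dividing the order of the centre, the Quillen complex of a finite group of Lie type has reduced rational homology in a single degree. For classical groups at linear primes we prove the homotopy statement for every $q$. We also prove, without the classification, that the eigenspace posets of all reflection cosets are homotopy Cohen–Macaulay.

## 1. Introduction

Koonin [Ko] proved that the poset of $\zeta$-eigenspaces of a complex reflection group is Cohen–Macaulay over $\mathbb Z$. He presents it as a linear analogue of Quillen's poset $\mathcal A_\ell(\Gamma)$ of nontrivial elementary abelian $\ell$-subgroups of a finite group $\Gamma$. For a Weyl group it is the "$q=1$" version of the following poset, which computes $\mathcal A_\ell$ itself.

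Let $G$ be a connected reductive group over $\overline{\mathbb F}_q$, with the Frobenius map $F$ of an $\mathbb F_q$-structure. Fix $e\ge1$ and a primitive $e$-th root of unity $\zeta$. On the cocharacter group $Y(S)$ of an $F$-stable torus $S$, the map $F$ acts as $q\phi$ with $\phi$ of finite order. Call $S$ a *$\Phi_e$-torus* if $\Phi_e(\phi)=0$, and put $\operatorname{rk}S=\dim S/\deg\Phi_e$. The centralizers of $\Phi_e$-tori are the *$e$-split Levi subgroups* [BM].

Let $\mathcal L(G)$ be the poset of proper $e$-split Levi subgroups. Its dimension is $r(G)-1$, where $r(G)$ is the largest rank of a $\Phi_e$-torus of $G/Z(G)$.

Rossi [Ro, Theorem A] proved the following. Let $G$ be simple and simply connected. Let $\ell$ be an odd good prime not dividing $q\,|Z(G)^F|$, with $\ell\ne3$ in type ${}^3D_4$. If $e$ is the order of $q$ modulo $\ell$, there is a $G^F$-homotopy equivalence
$$\mathcal A_\ell(G^F)\simeq\mathcal L(G).\tag{1}$$

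In the defining characteristic the Quillen complex is equivalent to the building, and so is a wedge of spheres by the Solomon–Tits theorem. It is believed that the same holds "generically" at other primes; see the introduction of [Gr].

**Previous results.**

- For $e=1$, Cohen–Macaulayness is due to Quillen for $\mathrm{GL}_n$ [Qu, Theorem 12.4] and to Das [Da1] for other classical groups. In all types it follows from work of von Heydebreck [vH] and Piterman–Shareshian–Welker [PSW].
- For $\mathrm{GU}_n(q)$ with $e=2$, it is known when $q$ is exponentially large in $n$ [DGM], and over $\mathbb Q$ when $n<q+1$ [PW]. Related geometries of types $B$ and $C$ over large fields are treated in [KW].
- For general $e$, the strongest results I know are simple connectivity theorems of Das, for instance for $\mathrm{GL}_n(q)$ [Da2] and for symplectic groups with $e$ odd [Da1].

Work on Quillen's conjecture, including the recently announced general proof [OA], concerns the complementary problem of showing that *some* homology group is nonzero.

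**New results.**

**Theorem A.** *There is an absolute constant $N$ such that $\mathcal L(G)$ is Cohen–Macaulay over $\mathbb Q$ for every $(G,F)$ and every $e$ with $q^e>N$. For $\mathrm{GU}_n(q)$ and $e=2$, the conclusion holds for all $n$ and all $q\ge3$.*

Some restriction is necessary, and the last bound is sharp: for $\mathrm{GU}_3(2)$ and $e=2$ the poset is a disconnected graph (see [PW]).

For $G$ simple, call $(G,e)$ *linear* in each of these cases:

- $e=1$;
- $G$ has untwisted type $A_n$;
- $G$ has type ${}^2A_n$ and $e\not\equiv2\pmod4$;
- $G$ has type $B_n$, $C_n$, $D_n$ or ${}^2D_n$ and $e$ is odd.

**Theorem B.** *If $(G,e)$ is linear, then $\mathcal L(G)$ is homotopy Cohen–Macaulay for every $q$.*

Since $\ell$ divides $q^e-1$, the equivalence (1) gives the following.

**Corollary.** *Let $G,\ell,e$ be as in (1).*

1. *If $\ell>N$, then $\widetilde H_i(\mathcal A_\ell(G^F);\mathbb Q)=0$ for $i\ne r(G)-1$.*
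2. *If $(G,e)$ is linear, then $\mathcal A_\ell(G^F)$ is homotopy equivalent to a wedge of $(r(G)-1)$-spheres. In particular, for all $n,q$ and all primes $\ell\nmid q(q-1)$, the complex $\mathcal A_\ell(\mathrm{GL}_n(q))=\mathcal A_\ell(\mathrm{SL}_n(q))$ is a wedge of spheres of dimension $\lfloor n/e\rfloor-1$.*

In these cases the generalized Steinberg character at $\ell$, defined as an alternating sum, is therefore up to sign the character of a representation. Finally we settle the case "$q=1$".

**Theorem C.** *For every reflection coset $\gamma W\subset\mathrm{GL}_n(\mathbb C)$, the poset of $\zeta$-eigenspaces of the elements of $\gamma W$ is homotopy Cohen–Macaulay.*

This answers the closing question of [Ko]. It also answers the weak form of Miller's Question A, which [Mi] settles for groups other than $E_6,E_7,E_8$.

I do not compute $N$, and I do not decide whether Theorem A holds over $\mathbb Z$ in the non-linear cases.

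## 2. Preliminaries

### Connectivity

Write $c(X)\ge k$ if $X$ is $(k-2)$-connected. Thus $c(X)\ge0$ is no condition, and $c(X)\ge1$ means that $X$ is nonempty. Write $c_{\mathbb Q}(X)\ge k$ if $\widetilde H_i(X;\mathbb Q)=0$ for $i\le k-2$. These bounds add under joins.

If two posets have least elements, their product with its least element removed is homeomorphic to the join of the two posets with their least elements removed [Qu, 1.9]. We use standard facts on shellability from [Bj1, Bj2]. In particular, geometric lattices, spherical buildings and their rank selections are homotopy Cohen–Macaulay.

We use Quillen's fibre lemma in the following form (see [PW, §2]).

**Lemma 2.1.** *Let $f:X\to Y$ be an order-preserving map of posets of finite height. Suppose $c(f^{-1}(Y_{\le y}))+c(Y_{>y})\ge k$ for all $y$. Then $f$ is a $(k-1)$-equivalence: it is bijective on $\pi_i$ for $i<k-1$ and onto for $i=k-1$. In particular $c(X)\ge k$ if and only if $c(Y)\ge k$. The same holds with the orders reversed, and for rational homology.*

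### Levi subgroups

The maximal $\Phi_e$-tori of $G$ are $G^F$-conjugate [BM]. Let $S_0$ be one of them, and put $L_0=C_G(S_0)$. Let $T\supseteq S_0$ be an $F$-stable maximal torus, and let $E$ be the $\zeta$-eigenspace of $\phi$ on $Y(T)\otimes\mathbb C$.

The $\Phi_e$-subtori of $T$ correspond to the subspaces of $E$ defined over $\mathbb Q(\zeta)$. A root is trivial on a subtorus exactly when it vanishes on the corresponding subspace. Hence the $e$-split Levi subgroups containing $L_0$ form the intersection lattice $\mathcal M$ of the arrangement cut on $E$ by the roots. This is a geometric lattice of rank $r(G)$.

Every $e$-split Levi subgroup $L$ contains a $G^F$-conjugate of $L_0$, and $\mathcal L(G)_{<L}=\mathcal L(L)$. Call $G$ *spherical* if $c(\mathcal L(G))\ge r(G)$, and define *$\mathbb Q$-spherical* likewise. We obtain:

**(R1)** If all $e$-split Levi subgroups of $G$, including $G$, are spherical, then $\mathcal L(G)$ is homotopy Cohen–Macaulay. The same holds over $\mathbb Q$.

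The description above also shows that the $e$-split Levi subgroups are the groups $\langle T',U_\alpha:\langle\alpha,\lambda\rangle=0\rangle$, where $T'$ is an $F$-stable maximal torus and $\lambda\in Y(T')\otimes\mathbb C$ satisfies $\phi\lambda=\zeta\lambda$. Consequently $\mathcal L(G)$ depends only on the adjoint group, and products of groups give joins of posets.

If $F$ cyclically permutes the factors of $H^m$, then $\lambda$ is determined by its first coordinate, which is a $\zeta^m$-eigenvector of $\phi^m$. So the poset is that of $H$ over $\mathbb F_{q^m}$ with parameter $e/\gcd(e,m)$. Call the resulting triples $(H,q^m,e/\gcd(e,m))$, with $H$ simple, the *components* of $(G,q,e)$.

**(R2)** If all components of $G$ are spherical, so is $G$. The same holds over $\mathbb Q$. The condition $q^e>N$ passes to components.

### Tori

For any connected linear algebraic group $H$ over $\mathbb F_q$, let $\mathcal T(H)$ be the poset of its nontrivial $\Phi_e$-tori, and let $a(H)$ be the largest rank of a $\Phi_e$-torus. We have $\mathcal T(H)_{>S}\cong\mathcal T(C_H(S)/S)$.

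If $H$ has a nontrivial central $\Phi_e$-torus $Z$, then $S\le SZ\ge Z$ contracts $\mathcal T(H)$. If $H$ is reductive and has none, then $a(H)=r(H)$, and $S\mapsto C_H(S)$ is a homotopy equivalence $\mathcal T(H)\simeq\mathcal L(H)$. A homotopy inverse sends $L$ to its largest central $\Phi_e$-torus. It follows that:

**(R3)** If $S$ is a possibly trivial $\Phi_e$-torus of $G$ and $C_G(S)$ is spherical, then $c(\mathcal T(G)_{>S})\ge a(G)-\operatorname{rk}S$. The same holds over $\mathbb Q$.

### Classical groups

For classical types we take $G$ to be one of the following:

- $\mathrm{GL}(V)$ over $k=\mathbb F_q$;
- the isometry group of a nondegenerate Hermitian space $V$ over $k=\mathbb F_{q^2}$;
- the identity component of the isometry group of a nondegenerate symplectic or quadratic space $V$ over $k=\mathbb F_q$.

Quadratic forms have nondegenerate polar form. In characteristic $2$ we replace $B_n$ by $C_n$; the special isogeny only rescales roots, so it identifies the two posets.

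Let $S$ be a $\Phi_e$-torus of $G$. A nontrivial character of $S$ has exactly $d$ Galois conjugates over $k$, where $d=e$ if $k=\mathbb F_q$ and $d=e/\gcd(e,2)$ if $k=\mathbb F_{q^2}$. Let $K/k$ be the extension of degree $d$. Then
$$V=V_0\oplus V_1\oplus\dots\oplus V_m,\tag{2}$$
where $V_0$ is the fixed space and the other $V_i$ are the nontrivial isotypic components. For $i\geq1$, the space $V_i$ is a $K$-space on which $S$ acts by scalars. This $K$-structure is unique up to $\mathrm{Gal}(K/k)$, and the $S$-stable subspaces of $V_i$ are its $K$-subspaces.

A bilinear form pairs the weight $\chi$ with $-\chi$. A Hermitian form pairs the orbit of $\chi$ with the orbit of $-\phi\chi$. So when $V$ has a form there are two cases.

- **Linear case:** $e$ is odd, or $V$ is Hermitian and $4\mid e$. The $V_i$ with $i\ge1$ are totally singular and come in dual pairs.
- **Unitary case:** all other $e$. The sum (2) is orthogonal.

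For $\mathrm{GL}(V)$, and in the linear case, $C_G(S)$ is the product of the classical group of $V_0$ and general linear groups over $K$. So all components of an $e$-split Levi subgroup of a linear pair are linear.

## 3. Proof of Theorem B

We develop Quillen's method of comparison with the building [Qu, §§11–12]. The first lemma is the analogue for tori of his theorem on solvable extensions.

**Lemma 3.1.** *Let $P=U\rtimes L$ be defined over $\mathbb F_q$, with $U$ connected unipotent and $L$ connected reductive. If all $e$-split Levi subgroups of $L$ are spherical, then $c(\mathcal T(P))\ge a(L)$.*

*Proof.* First let $L=S$ be a $\Phi_e$-torus, and induct on $\dim U$. The claim is clear if $U=1$ or $\operatorname{rk}S\le1$.

Otherwise let $U'$ be minimal among the nontrivial closed connected $F$-stable subgroups of $Z(U)$ normalized by $S$. Choose a weight of $S$ on $\operatorname{Lie}U'$, and let $S_1$ be the connected common kernel of its $\phi$-conjugates. The group $C_{U'}(S_1)$ is connected, with Lie algebra $(\operatorname{Lie}U')^{S_1}\ne0$. By minimality it equals $U'$. Hence $US$ acts on $U'$ through $S/S_1$, which has rank at most $1$.

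Apply Lemma 2.1 to $\mathcal T(US)\to\mathcal T(US/U')$. Let $S'$ be an element of the target of rank $j$. Its fibre is $\mathcal T(U'S'')$ for a $\Phi_e$-torus $S''$ of rank $j$. This is nonempty. If $j\ge2$ it is contractible, because $U'S''$ then has a nontrivial central $\Phi_e$-torus. So the fibre has $c\ge j$.

The upper interval is $\mathcal T(C(S')/S')$. This group is again a unipotent group extended by a $\Phi_e$-torus, with smaller unipotent radical. By induction the interval has $c\ge\operatorname{rk}S-j$, and the target has $c\ge\operatorname{rk}S$. This proves the special case.

In general apply Lemma 2.1 to $\mathcal T(P)\to\mathcal T(L)$. The fibre over $S$ is $\mathcal T(US)$, and (R3) bounds the target and its upper intervals. ∎

By (R1), (R2) and induction on the dimension of the derived group, it suffices to show that $c(\mathcal T(G))\ge a:=a(G)$ for a linear pair. We may assume $a\ge2$.

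**An auxiliary complex.** If $e=1$, take $G$ simple and let $\Delta$ be its building over $\mathbb F_q$. If $e>1$, take $G$ classical as in §2; it has no central $\Phi_e$-torus other than $1$. Let $\Delta$ be the order complex of the nonzero proper subspaces of dimension divisible by $d$, required to be totally singular if there is a form. By (2), $a=\lfloor\dim V/d\rfloor$ for $\mathrm{GL}(V)$. Otherwise $a=\lfloor w/d\rfloor$, where $w$ is the Witt index.

The complex $\Delta$ is a rank selection of a building. So $c(\Delta)\ge a$, except in the *critical case* $G=\mathrm{GL}(V)$ with $\dim V=ad$, where $\dim\Delta=a-2$.

The stabilizer $P_\sigma$ of a nonempty simplex is a parabolic subgroup with $a(P_\sigma)=a$. Its Levi factor has linear components. By induction and Lemma 3.1,
$$c(\mathcal T(P_\sigma))\ge a.\tag{3}$$

We claim that for every $S\in\mathcal T(G)$ the subcomplex $\Delta^S=\{\sigma:S\subseteq P_\sigma\}$ satisfies
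$$c(\Delta^S)\ge a-1.\tag{4}$$

For $e=1$, this subcomplex is an iterated suspension, of dimension $a-1$, of the building of $C_G(S)$ [CLT].

For $\mathrm{GL}(V)$, the $S$-stable subspaces of dimension divisible by $d$ form a product poset. Its factors are a rank selection of the subspace lattice of $V_0$ and the $K$-subspace lattices of $V_1,\dots,V_m$. In the critical case, $\Delta^S$ is the proper part of this bounded shellable poset of length $a$, which gives (4). Otherwise only the zero space is removed, and $\Delta^S$ is a join with a contractible factor.

If there is a form, $\Delta^S$ is a join of the corresponding complex for $V_0$ and one factor for each dual pair $V_i,V_j$. That factor consists of the nonzero pairs $(U_i,U_j)$ of mutually orthogonal $K$-subspaces. The map $(U_i,U_j)\mapsto[U_i,U_j^\perp\cap V_i]$ identifies it, reversing order, with the poset of proper nonempty intervals in the subspace lattice of $V_i$. This is the suspension of the building of $V_i$ [Wa], so it has $c\ge\dim_KV_i$. Adding the bounds gives $c(\Delta^S)\ge a$. This proves (4).

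**The comparison.** Let $\mathcal Z=\{(S,\sigma):S\subseteq P_\sigma\}$, with the product order. Let $p:\mathcal Z\to\Delta$ and $t:\mathcal Z\to\mathcal T(G)$ be the projections. The preimages of the upper ideals generated by $\sigma$ and by $S$ deformation retract to $\mathcal T(P_\sigma)$ and $\Delta^S$ respectively. By (3), (4) and Lemma 2.1, $p$ is an $(a-1)$-equivalence and $t$ is an $(a-2)$-equivalence. This finishes the proof outside the critical case.

**The critical case.** Here $d\ge2$. Maps from $(a-2)$-dimensional complexes to $\Delta$ lift through $p$ up to homotopy, and uniquely so. Let $s:\Delta\to\mathcal Z$ lift the identity. Then $ts$ is onto on $\pi_i$ for $i\le a-2$. It therefore suffices to show that $ts$ is null-homotopic.

For a basis $b_1,\dots,b_{ad}$ of $V$, consider the subspaces
$$\langle b_1,\dots,b_{id-1},b_{id}\rangle,\qquad\langle b_1,\dots,b_{id-1},b_{id+1}\rangle\qquad(1\le i<a).$$
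They span an $(a-2)$-sphere $\Sigma\subseteq\Delta$, the boundary of a cross-polytope.

Coning off suitable such spheres makes $\Delta$ contractible. To see this, fix a complete flag. Order the facets of $\Delta$ by the length of the minimal coset representative $w\in\mathfrak S_{ad}$ giving their position relative to that flag. This is a shelling. A facet is attached along its whole boundary exactly when $d,2d,\dots,(a-1)d$ are all descents of $w$ [Bj1].

The corresponding simple reflections commute. In an apartment containing the fixed flag and such a facet, they produce a sphere $\Sigma$ all of whose other facets come earlier. Adding the facet together with a cone on $\Sigma$ does not change the homotopy type. This proves the assertion.

It remains to show that $ts$ is null-homotopic on each $\Sigma$. The subspaces
$$W_i=\langle b_{id}+b_{id+1},\,b_{id+2},\dots,b_{ad}\rangle$$
form a flag opposite to every facet of $\Sigma$. Let $P^-$ be its stabilizer. The group $P^-$, and each group $P^-\cap P_\sigma$ with $\sigma\in\Sigma$, is a connected unipotent group extended by $\mathrm{GL}_d^{\,a}$. By Lemma 3.1 their posets of tori have $c\ge a$.

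Applying the argument for $p$ to the pairs with $\sigma\in\Sigma$ and $S\subseteq P^-\cap P_\sigma$, we obtain a lift of $\Sigma$ that uses only tori in $P^-$. By uniqueness of lifts, $ts|_\Sigma$ factors up to homotopy through $\mathcal T(P^-)$, which is $(a-2)$-connected. So $ts$ extends over a contractible complex. Theorem B follows. ∎

## 4. Groups of bounded rank

**Proposition 4.1.** *For each $n$ there is $q(n)$ such that every $G$ of semisimple rank at most $n$ is $\mathbb Q$-spherical for all $q\ge q(n)$ and all $e$.*

The proof is in the spirit of [Ga] and [DJ]: averaging operators over Levi subgroups commute in the limit $q\to\infty$. Take $G$ adjoint. For an $F$-stable subgroup $A$, let $P_A$ denote averaging over $A^F$ in a unitary representation of $G^F$. In this section, "bounded" and $O(\cdot)$ refer to constants depending only on $n$.

**Lemma 4.2.** *Let $A_1,\dots,A_s$ be distinct $F$-stable Levi subgroups containing $T$, and let $C$ be the algebraic group they generate. For a bounded integer $m$,*
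$$\|(P_{A_1}\cdots P_{A_s})^m-P_C\|=O(q^{-1/2}).$$

*Proof.* The group $C$ is connected. Its unipotent radical is normalized by $T$, so is generated by root subgroups. It is also stable under a Chevalley involution inverting $T$, since each $A_i$ is. It is therefore trivial, and $C$ is reductive.

Let $X=(A_1\times\dots\times A_s)^m$, and let $\mu:X\to C$ be multiplication. At $(x_1,x_2,\dots)$, the image of $d\mu$, translated to the identity, contains every $\operatorname{Ad}(x_1\cdots x_i)\operatorname{Lie}T$.

Since $G$ is adjoint, every root has nonzero differential. Hence the $C$-conjugates of $\operatorname{Lie}T$ span $\operatorname{Lie}C$, and at most $\dim G$ of them suffice. Also $C=(A_1\cdots A_s)^{2\dim G}$. So for a bounded $m$, the differential $d\mu$ is surjective at some point.

Embed $G$ in $\operatorname{End}(\operatorname{Lie}G)$. Computing in a Chevalley basis shows that the closures of the $A_i$ have bounded degree. The critical locus of $\mu$ lies in the zero set of a minor of bounded degree that does not vanish identically on $X$.

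An affine variety of dimension $D$ and degree $\delta$ has at most $\delta q^D$ rational points. By Bézout's theorem, $X^F$ therefore contains $O(q^{\dim X-1})$ critical points, and each fibre of $\mu$ contains $O(q^{\dim X-\dim C})$ non-critical rational points. A connected group of dimension $D$ has between $(q-1)^D$ and $(q+1)^D$ rational points. Thus the image $\nu$ of the uniform probability measure on $X^F$ satisfies
$$\nu=\nu'+\nu'',\qquad\|\nu''\|_1=O(1/q),\qquad0\le\nu'\le O(1/|C^F|).$$

Let $\rho$ be a nontrivial irreducible representation of $C^F$. We must bound $\rho(\nu)=(P_{A_1}\cdots P_{A_s})^m$. The group $C^F$ is generated by $T^F$ and its unipotent elements. If $\rho$ is trivial on the latter, it has no nonzero $T^F$-fixed vector, so $\rho(\nu)=0$.

Otherwise $\dim\rho\ge(q-1)/2$ for large $q$ [LS]. As in [Go], Plancherel's formula gives
$$\dim\rho\,\|\rho(\nu')\|^2\le|C^F|\sum_g\nu'(g)^2=O(1).$$
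The lemma follows. ∎

*Proof of Proposition 4.1.* We may assume $r=r(G)\ge2$.

**Step 1: cosets.** Let $\mathcal K$ be the poset of pairs $(L,gL^F)$ with $L\in\mathcal M\setminus\{G\}$ and $g\in G^F$, ordered by inclusion in both coordinates. The map $(L,gL^F)\mapsto{}^gL$ is surjective on chains onto $\mathcal L(G)$.

Its fibres on chains are the orbits of $N_{G^F}(L_0)$, acting by $x(L,gL^F)=({}^xL,gL^Fx^{-1})$. Indeed, suppose $h\in G^F$ carries one chain of $\mathcal M$ to another with least member $L'$. Then ${}^hL_0$ and $L_0$ are conjugate in $L'^F$. So $h$ can be corrected by an element of $L'^F$ to normalize $L_0$.

Thus the rational homology of $\mathcal L(G)$ is a space of coinvariants of that of $\mathcal K$. It suffices to prove $c_{\mathbb Q}(\mathcal K)\ge r$.

Let $H$ be the space of right $L_0^F$-invariant functions in $\ell^2(G^F)$. The augmented cochain complex of $\mathcal K$ is
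$$C^j=\bigoplus_{X_0<\dots<X_j<G}P_{X_0}H,\qquad C^{-1}=P_GH.\tag{5}$$
The sum is over chains of $\mathcal M$, and the differential $\delta$ is the alternating sum of the inclusions. Formula (5) makes sense for any order-reversing family of orthogonal projections $(P_X)_{X\in\mathcal M}$ on a Hilbert space.

**Step 2: commuting projections.** Suppose that the projections $P_A$ of the atoms commute, and that $P_X=\prod_{A\le X}P_A$ for all $X$. We show that (5) is then exact in degrees $j<r-1$.

Split $H$ into joint eigenspaces. On one of them, let $\Omega$ be the set of atoms with $P_A=0$. If $\Omega=\varnothing$, then (5) is the augmented cochain complex of the cone $\mathcal M\setminus\{G\}$, so it is exact.

Otherwise (5) is the relative cochain complex of $(\mathcal M\setminus\{G\},\mathcal M_\Omega)$, where $\mathcal M_\Omega$ consists of the $X<G$ lying above some atom in $\Omega$. Its degree $j$ cohomology is $\widetilde H^{j-1}(\mathcal M_\Omega)$, with coefficients in the eigenspace.

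The map $X\mapsto\bigvee\{A\in\Omega:A\le X\}$ is a deformation retraction of $\mathcal M_\Omega$. If $\bigvee\Omega<G$, its image has a greatest element. If $\bigvee\Omega=G$, its image is the proper part of a geometric lattice of rank $r$. In both cases the cohomology vanishes for $j<r-1$.

**Step 3: the limit.** Suppose there are counterexamples with $q\to\infty$. After passing to a subsequence, they have the same lattice $\mathcal M$ and nonzero cohomology in the same degree $j<r-1$. Each has a unit cochain $h$ with $\delta h=\delta^*h=0$.

Take the Hilbert space ultraproduct. The operators $\delta$ and $\delta^*$ are fixed matrices in the $P_X$, so the limit complex also has such a unit cochain $h$.

Let $A,B$ be distinct atoms, generating the group $C$. By Lemma 4.2, $(P_AP_B)^m=P_C$ in the limit. Since $P_C\le P_A,P_B$, the self-adjoint operator
$$P_AP_BP_A-P_C=(P_BP_A-P_C)^*(P_BP_A-P_C)$$
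is nilpotent, hence zero. Therefore $P_BP_A=P_C=P_AP_B$.

Each $X\in\mathcal M$ other than $L_0$ is generated by the atoms below it, because each of its roots is a root of one of them. Lemma 4.2 now gives $P_X=\prod_{A\le X}P_A$. By Step 2, $h=\delta g$ for some $g$. Then $\|h\|^2=\langle\delta^*h,g\rangle=0$, a contradiction. ∎

## 5. A vanishing criterion independent of rank

For subspaces $A,B$ of a finite-dimensional Hilbert space, let $P_A,P_B$ be the orthogonal projections, and put $\cos(A,B)=\|P_AP_B-P_{A\cap B}\|$. This is zero exactly when the projections commute.

The next lemma is the linear-diagram case of the criterion of Grinbaum-Reizis and Oppenheim [GO], which builds on [DJ] and [Ka]. We include a proof.

**Lemma 5.1.** *Let $H_1,\dots,H_a$ be subspaces of $H$, and let $0<\varepsilon\le\frac12$. Suppose that*

- *$\cos(H_i,H_j)=0$ for $|i-j|\ge2$;*
- *$\cos(H_i,H_{i+1})\le\varepsilon$ for $i\le a-2$;*
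- *if $a\ge2$, then $\lambda:=\cos(H_{a-1},H_a)$ satisfies $1-\lambda^2\ge2\varepsilon^2$.*

*Put $H_I=\bigcap_{i\in I}H_i$. Then the complex*
$$0\to H_{\{1,\dots,a\}}\to\cdots\to\bigoplus_{|I|=2}H_I\to\bigoplus_iH_i\to H,$$
*whose maps are the alternating sums of inclusions, is exact.*

*Proof.* Induct on $a$. The case $a=1$ is trivial. The family $(H_i)_{i<a}$ satisfies the hypotheses, and we claim that $(H_i\cap H_a)_{i<a}$ does too.

Since $P_{H_a}$ commutes with $P_{H_i}$ for $i\le a-2$, only the last pair needs checking. Write $A,B,C$ for $H_{a-2},H_{a-1},H_a$, and put $\kappa=1-\lambda^2$. We prove Kassabov's inequality
$$t:=\cos^2(A\cap C,B\cap C)\le\varepsilon^2/\kappa.\tag{6}$$

We may assume $A\cap B\cap C=0$ and $t>0$. Note that $t<1$. Choose a unit vector $y\in B\cap C$ with $\|P_Ay\|^2=t$. Put $z=P_{A\cap B}y$, $s=\|z\|^2$ and $p=\|P_{B\cap C}z\|^2$. Then $p\ge|\langle z,y\rangle|^2=s^2$, and $t\le s+\varepsilon^2(1-s)$. As $P_Cz\in A\cap C$, we also have
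$$p\le t\|P_Cz\|^2\le t\bigl(p+\lambda^2(s-p)\bigr).$$
Hence $s(1-t\kappa)\le t\lambda^2$. Our inequalities can be rewritten as
$$(1-\varepsilon^2)(1-s)\le1-t\le(1-s)(1-t\kappa),$$
which gives (6). So $1-t\ge\frac12\ge2\varepsilon^2$, proving the claim.

Split the complex according to whether $a\in I$. By induction it remains to prove that
$$H_a\Big/\sum_{i<a}(H_i\cap H_a)\longrightarrow H\Big/\sum_{i<a}H_i$$
is injective.

Suppose $x_1+\dots+x_a=0$, where $x_i\in H_i$ and $x_a$ is orthogonal to $H_i\cap H_a$ for all $i<a$. By moving components to lower indices, starting with $x_{a-1}$, we may assume that $x_i\perp H_j\cap H_i$ whenever $j<i$. With $u_i=\|x_i\|$ we obtain
$$0\ge\sum_iu_i^2-2\varepsilon\sum_{i\le a-2}u_iu_{i+1}-2\lambda u_{a-1}u_a.$$

The right side is a positive definite form. Indeed, use
$$2\varepsilon u_iu_{i+1}\le\tfrac12u_i^2+2\varepsilon^2u_{i+1}^2,\qquad2\lambda u_{a-1}u_a\le\lambda^2u_{a-1}^2+u_a^2$$
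from the first nonzero $u_i$ onwards. All squares keep nonnegative coefficients, and the first keeps a positive one. Hence $x_a=0$. ∎

We apply this as follows. Let $\Delta$ be the order complex of a finite graded poset with ranks $1,\dots,a$. Suppose that all links of dimension at least $1$, including $\Delta$ itself, are connected. Then all links are gallery-connected.

Let $H$ be the space of functions on maximal chains, and let $H_i$ consist of those that do not depend on the element of rank $i$. Then $H_I$ is the space of functions on simplices of cotype $I$. So the complex in Lemma 5.1 is the augmented cochain complex of $\Delta$, and the lemma gives $c_{\mathbb Q}(\Delta)\ge a$. The number $\cos(H_i,H_j)$ is the largest normalized second singular value of a link of type $\{i,j\}$. These links are complete bipartite when $|i-j|\ge2$.

## 6. The unitary case and the proof of Theorem A

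Let $V$ be a Hermitian, symplectic or quadratic space in the unitary case of §2. Then $e$ is even and $K=\mathbb F_{q^e}$. Put $q_0=q^{e/2}$ and $K_0=\mathbb F_{q_0}$.

For a nondegenerate Hermitian $K$-space $U$, let $\Pi(U)$ be the poset of its proper nonzero nondegenerate subspaces.

**Lemma 6.1.** *Let $q_0\ge3$. If $\dim_KU=3$, the graph $\Pi(U)$ has normalized second singular value at most $\varepsilon:=1/(q_0-1)$. In general $c_{\mathbb Q}(\Pi(U))\ge\dim_KU-1$.*

*Proof.* In dimension $3$, $\Pi(U)$ is an induced $(q_0^2-q_0)$-regular subgraph of the incidence graph of the projective plane of order $q_0^2$. The incidence matrix of that plane has norm $q_0$ on functions with sum zero. Extending functions by zero gives the bound $q_0/(q_0^2-q_0)$. In particular the graph is connected.

In dimension at least $3$, any two non-isotropic points lie in a nondegenerate $3$-space, so $\Pi(U)$ is connected. All links are joins of posets of the same kind, so Lemma 5.1 applies. ∎

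**The case $K=k$.** Here $G^F=\mathrm{GU}_n(q)$ and $e=2$. The poset $\mathcal L(G)$ consists of the orthogonal decompositions of $V$ into at least two parts, and $r(G)=n-1$.

As in [PW], send a chain in $\Pi(V)$ to the orthogonal decomposition it defines. This is a map to $\mathcal L(G)^{\mathrm{op}}$. The fibre of a decomposition with $m$ parts is a subdivision of the proper part of a Boolean lattice, so has $c\ge m-1$. By induction the poset of strictly finer decompositions has $c_{\mathbb Q}\ge n-m$. Lemmas 2.1 and 6.1 show that $G$ is $\mathbb Q$-spherical for $q\ge3$. With (R1) and (R2), this proves the second sentence of Theorem A.

**The case $K\ne k$.** A nondegenerate Hermitian $K$-space $(U,h)$ has a *trace form* of the same kind as the form on $V$. In the Hermitian, symplectic and quadratic cases respectively it is
$$\operatorname{Tr}_{K/k}h(u,v),\qquad\operatorname{Tr}_{K/k}\bigl(\theta h(u,v)\bigr),\qquad\operatorname{Tr}_{K_0/k}h(u,u),$$
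where $\theta\ne0$ is fixed with $\bar\theta=-\theta$.

A *$K$-subspace* of $V$ is a $k$-subspace together with a nondegenerate Hermitian $K$-structure whose trace form is the form induced from $V$. Let $\Delta(V)$ be the poset of nonzero $K$-subspaces, ordered by inclusion compatible with the structures. Let $a(V)$ be the largest $K$-dimension that occurs, and let $I(V)$ be the full finite isometry group.

Nondegenerate Hermitian $K$-spaces of equal dimension are isometric. By Witt's theorem, $I(V)$ is therefore transitive on the chains of $\Delta(V)$ of each type, and $\Delta(V)$ is graded. Its lower and open intervals are posets $\Pi(\cdot)$, and $\Delta(V)_{>U}\cong\Delta(U^\perp)$.

The next lemma is the source of the uniformity in $e$.

**Lemma 6.2.** *Let $q_0\ge9$ and $a(V)\ge2$. Then $\Delta(V)$ is connected. If $a(V)=2$, its normalized second singular value $\lambda$ satisfies $1-\lambda^2\ge c_1/e^2$ for an absolute constant $c_1>0$.*

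*Proof.* Choose $U_1<U_2$ of $K$-dimensions $1$ and $2$. Write $U_2=U_1\perp U'$ and $R=U_2^\perp$. Let $A=I(U_1^\perp)$, and let $B$ be the $K$-unitary group of $U_2$, both regarded as subgroups of $I(V)$. They fix the vertices $U_1$ and $U_2$ respectively. Write $h(u)$ for $h(u,u)$.

We claim that every isometry $g$ for which $(g-1)V$ is a line $kv$ lies in $ABABA$. Such a $g$ fixes $v^\perp$ pointwise, so it lies in $A$ if $v\in U_1^\perp$. It therefore suffices to move $v$ into $U_1^\perp$ by an element of $BA$.

Write $v=v_1+v'+v_R$ according to $V=U_1\perp U'\perp R$. We may assume $v_1\ne0$. If $h(v_1+v')\ne0$, an element of $B$ moves $v_1+v'$ into $U'$, and we are done. Otherwise $v'\ne0$, and it suffices to find an element of $A$ that changes $h(v')$.

By Witt's theorem, $A$ is transitive on the nonzero vectors of $U'\perp R$ of any given norm. Also $h$ takes every value of $K_0$ on $U'$. There are three cases.

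- If $V$ is symplectic, replace $v'$ by any nonzero vector of $U'$ with another value of $h$.
- If $V$ is not symplectic and $K_0\ne\mathbb F_q$, the norm of $v'$ is $\operatorname{Tr}_{K_0/\mathbb F_q}h(v')$. The fibres of this trace have $q_0/q\ge3$ elements. So another nonzero value of $h$ gives the same norm.
- Otherwise $V$ is quadratic and $K_0=\mathbb F_q$. Then $g$ is an orthogonal reflection or transvection, so $v$ is nonsingular. Hence $v_R$ has norm $\beta\ne0$. Choose $t\in\mathbb F_q$ with $t^2\ne0,1$, and $u\in U'$ with $h(u)=h(v')+(1-t^2)\beta$. Replace $v'+v_R$ by $u+tv_R$.

This proves the claim.

By the Cartan–Dieudonné theorems [Di], every element of $I(V)$ is a product of at most $c_0\dim V$ such isometries $g$, with $c_0$ absolute. The exceptional group $\mathrm O_4^+(2)$ does not occur, since $q_0\ge9$. Thus every element is a product of at most $M=5c_0\dim V$ elements of $A\cup B$. In particular $\Delta(V)$ is connected.

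Now let $a(V)=2$. A nondegenerate space over a finite field contains every nondegenerate space of the same kind and smaller dimension. Since $R$ contains no $K$-line, $\dim R\le[K:k]\le e$. So $\dim V\le3e$.

Pull functions on edges back to $I(V)$. There is a unit vector $f\in\ell^2(I(V))$, of mean zero and right $A$-invariant, at distance $\sqrt{1-\lambda^2}$ from a right $B$-invariant vector. Each element of $A\cup B$ moves $f$ by at most $2\sqrt{1-\lambda^2}$. So each element of $I(V)$ moves it by at most $2M\sqrt{1-\lambda^2}$. Averaging over the group gives
$$1\le2M\sqrt{1-\lambda^2}\le30c_0e\sqrt{1-\lambda^2}.\qquad∎$$

Since $e\le2\log_2q_0$, we have $c_1/e^2\ge2/(q_0-1)^2$ once $q_0$ exceeds an absolute constant. Lemmas 5.1, 6.1 and 6.2 then give
$$c_{\mathbb Q}(\Delta(V))\ge a(V)\quad\text{in every dimension}.\tag{7}$$

**From $\Delta(V)$ to tori.** The norm one torus of $K/K_0$, viewed over $\mathbb F_q$, has order polynomial $x^{e/2}+1$. It therefore contains a unique $\Phi_e$-torus of rank $1$. For $U\in\Delta(V)$, let $S_U\subseteq G$ be this torus, acting by scalars on $U$ and trivially on $U^\perp$.

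Let $S\in\mathcal T(G)$, with decomposition (2). Taking adjoints inverts $S$, so it induces the involution of $K/K_0$ on each $V_i$ with $i\ge1$. Hence each of the $d$ conjugate $K$-structures makes $V_i$ a $K$-subspace. In the quadratic case in characteristic $2$, note that an $S$-invariant quadratic form on $V_i$ is determined by its polar form. We have
$$S\subseteq\bar S:=S_{V_1}\times\dots\times S_{V_m}.$$
Conversely, an orthogonal basis of a $K$-subspace of dimension $m$ gives a $\Phi_e$-torus of rank $m$. So $a(G)=a(V)=:a$.

The map $S\mapsto\bar S$ is a closure operator. Its image $\mathcal D$ therefore satisfies $\mathcal D\simeq\mathcal T(G)$, and $\mathcal D_{>S}\simeq\mathcal T(G)_{>S}$ for $S\in\mathcal D$.

Map the poset of chains of $\Delta(V)$ to $\mathcal D$ by sending $U_1<\dots<U_j$ to the closure of $S_{U_1}\cdots S_{U_j}$. Let $S=S_{V_1}\times\dots\times S_{V_m}\in\mathcal D$. Then $S_U\subseteq S$ exactly when $U$ is a sum of some of the $V_i$, each with one of its $d$ structures. So the fibre over $S$ is a subdivision of a join of $m$ nonempty sets, and has $c\ge m$.

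If all proper $e$-split Levi subgroups of $G$ are $\mathbb Q$-spherical, then (R3) gives $c_{\mathbb Q}(\mathcal D_{>S})\ge a-m$. Lemma 2.1 and (7) then show that $G$ is $\mathbb Q$-spherical.

*Proof of Theorem A.* By (R1), (R2) and induction on the dimension of the derived group, it suffices to prove that a simple $G$ with $q^e>N$ is $\mathbb Q$-spherical, assuming that its proper $e$-split Levi subgroups are. This is trivial if $r(G)\le1$.

Suppose $G$ is of exceptional type, including ${}^3D_4$, and $r(G)\ge2$. Then $\deg\Phi_e\le4$, so $e\le12$ and $q>N^{1/12}$. Proposition 4.1 applies if $N\ge q(8)^{12}$.

If $G$ is classical, then either Theorem B applies or we are in the unitary case. That case was just proved for $q_0=q^{e/2}$ larger than an absolute constant. ∎

## 7. Proof of Theorem C

Let $W$ be a finite reflection group on $V=\mathbb C^n$, and let $\gamma$ be a linear map of finite order normalizing $W$. Order
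$$\mathcal S=\{V(x,\zeta):x\in\gamma W\}$$
by inclusion, where $V(x,\zeta)$ is the $\zeta$-eigenspace of $x$. We use three classical theorems, none of which depends on the classification.

- **Steinberg** (see [LT, §9.7]). The pointwise stabilizer $W_Y$ of any subspace $Y$ is generated by reflections. Hence the fixed space of any subset of $W$ is a *flat*, that is, an intersection of reflecting hyperplanes.
- **Springer** ([Sp, §6]; see [LT, Ch. 12]). The maximal members of $\mathcal S$ have a common dimension $a$. Their union is the common zero set of $n-a$ homogeneous basic invariants.
- **Hamm** [Ha]. If $Z\subseteq\mathbb C^n$ is the common zero set of $n-a$ nonconstant homogeneous polynomials, then $Z\cap S^{2n-1}$ is $(a-2)$-connected. No smoothness or reducedness is required.

**Lower intervals.** Let $x\in\gamma W$, let $X$ be a flat, and put $Y=V(x,\zeta)\cap X$. We show that $Y\in\mathcal S$. Koonin [Ko, Theorem 3.1] proves this case by case.

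The element $x$ normalizes $W_Y$. So it preserves $X'=V^{W_Y}$, and $Y\subseteq X'\subseteq X$. The reflection group $W_Y$ fixes no nonzero vector of $V'=V/X'$.

A multivector fixed by a reflection is killed by contraction with the equation of its hyperplane. These equations span the dual of $V'$, so $(\Lambda^iV')^{W_Y}=0$ for $i>0$. Expanding the determinant in exterior powers gives
$$\frac1{|W_Y|}\sum_{g\in W_Y}\det\bigl(1-\zeta^{-1}xg\mid V'\bigr)=1.$$
So for some $g\in W_Y$, the element $xg$ does not have eigenvalue $\zeta$ on $V'$. Then $V(xg,\zeta)\subseteq X'$. Since $xg=x$ on $X'$, we get $V(xg,\zeta)=Y$.

We also have $V(x,\zeta)\cap V(y,\zeta)=V(x,\zeta)\cap\operatorname{Fix}(x^{-1}y)$. Hence $\mathcal S$ is closed under intersection. Moreover, each $\mathcal S_{\le Y}$ is the poset of flats of the arrangement cut on $Y$, which is dual to a geometric lattice.

**Upper intervals.** It remains to show that $c(\mathcal S_{>Y})\ge a-\dim Y$ for $Y=V(x,\zeta)$. The elements of $\gamma W$ whose eigenspace contains $Y$ are those of $xW_Y$. Passing to this reflection coset on $V/Y$, we may assume $Y=0$.

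Let $Z$ be the union of the members of $\mathcal S$. By the theorems of Springer and Hamm, $c(Z\cap S^{2n-1})\ge a$. By the Ziegler–Živaljević formula [ZZ],
$$Z\cap S^{2n-1}\simeq\bigvee_{Y'\in\mathcal S}\mathcal S_{>Y'}*S^{2\dim Y'-1}.$$
The summand for $Y'=0$ is $\mathcal S_{>0}$. It is therefore a homotopy retract of an $(a-2)$-connected space, and $c(\mathcal S_{>0})\ge a$. ∎
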